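\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[hmargin=3cm,vmargin=3.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Op}{\mathbb{O}_p}
\newcommand{\ot}{\otimes}
\newcommand{\lra}{\longrightarrow}
\newcommand{\dif}{\partial}
\newcommand{\mc}{\mathcal}
\newcommand{\NH}{\mathrm{NH}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\HOM}{\mathrm{HOM}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\XRes}{{}^X\mathrm{Res}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title{\bf An elementary approach to the categorification of one half of
small quantum $\mathfrak{sl}_2$}
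\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\baselineskip 14pt

\tableofcontents

\begin{abstract}
We give a short proof of the theorem of Khovanov and Qi that $p$-DG nilHecke
algebras categorify the positive half of small quantum $\mathfrak{sl}_2$.
It works directly from the nilHecke relations and needs neither symmetric
functions nor derived Morita theory.
\end{abstract}

\section{Introduction}

Quantum invariants of three-manifolds are built from quantum groups at roots of
unity, and Crane and Frenkel~\cite{CF} proposed to lift these quantum groups to
categories. For a root of unity of prime order $p$, Khovanov~\cite{Kh} suggested
replacing complexes by $p$-complexes, in which $\dif^p=0$, over a field $\Bbbk$
of characteristic $p$. When $\dif$ has degree two, their homotopy category
categorifies the ring
\[
\Op=\Z[q]/(1+q^2+\dots+q^{2(p-1)}).
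\]

\vspace{0.06in}

At generic $q$, the positive half of quantum $\mathfrak{sl}_2$ is categorified
by the nilHecke algebras $\NH_n$, see~\cite{KL,Lau}. Khovanov and Qi equipped
these algebras with $p$-nilpotent derivations $\dif_{\pm1}$ and
proved~\cite[Theorem 3.35]{KQ} that induction and a twisted restriction give an
isomorphism of twisted bialgebras
\[
K_0(\NH,\dif_{\pm1})\ \cong\ u^+_{\Op}(\mathfrak{sl}_2),
\]
under which the polynomial modules become the divided powers $E^{(n)}$. We
reprove this result here as Theorem~\ref{thm-main}.

\vspace{0.06in}

The proof in~\cite{KQ} views $\NH_n$ as a matrix algebra over symmetric
polynomials. The differentials of the dual polynomial module and of the longest
divided difference are computed, in order to describe $\NH_n$ as a $p$-DG
bimodule. From this description the polynomial module is shown to be a compact
cofibrant generator for $n<p$. One then applies general results of~\cite{Qi1}:
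the bar resolution, the description of compact objects by finite cell modules,
and the derived Morita theorem. Acyclicity for $n\ge p$, the K\"unneth formula
and the twisted restriction bimodule are each treated by a further argument.
This approach is reviewed in~\cite{EQ2,QS}. A general method for computing
such Grothendieck groups, which also goes through derived Morita theory, was
developed by Elias and Qi~\cite{EQ1}; see also~\cite{Qi2}.

\vspace{0.06in}

We replace these steps by one statement about \emph{all} modules. Let $P$ be the
polynomial module, $U\subset P$ the span of the $n!$ staircase monomials, and
$T(M)=\HOM_{\NH_n}(P,M)$ the common kernel of the divided differences on a
$p$-DG module $M$. Then evaluation is an isomorphism of $p$-complexes
\begin{equation}\label{eq-intro}
U\ot T(M)\ \cong\ M .
\end{equation}
For $n\ge p$ the complex $U$ is acyclic, and hence so is every module. For
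$n<p$ the dimension of $U$ is invertible in $\Bbbk$, so the factor $U$ can be
cancelled when testing a map for being a quasi-isomorphism. It follows at once
that $T$, which need not be derived, is an equivalence from $\mc D(\NH_n)$ to
$\mc D(\Bbbk)$. Yoneda's lemma turns (\ref{eq-intro}) into
$\NH_n\cong P\ot U^*$, and this determines induction. Tensor products of
nilHecke algebras are covered by the same argument.

\vspace{0.06in}

Several ingredients are known. Without differentials, (\ref{eq-intro}) is the
classical Morita equivalence between $\NH_n$ and symmetric polynomials, which
underlies the construction of divided powers in~\cite{CR,Lau,Rou}; we include a
direct proof. The subcomplex $U$ and its factorization into one-variable pieces,
the use of a trace to exploit the invertibility of $n!$, and the calculation of
twisted restriction on $P$ all come from~\cite{KQ}. The space $U$ and its
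endomorphisms are studied further in~\cite{KMZ}. The cancellation lemma is
standard in modular representation theory, see~\cite{BC}. Our contribution is to
apply cancellation to (\ref{eq-intro}), for every module at once, which makes the
machinery above unnecessary. Besides the basic formalism recalled in
Section~\ref{sec-hom} and the $q$-binomial theorem, we assume only that divided
differences satisfy the nilHecke relations.

\section{Homological algebra of \texorpdfstring{$p$}{p}-complexes}\label{sec-hom}

\subsection{The ground category}

\paragraph{$p$-complexes.} Fix a field $\Bbbk$ of characteristic $p>0$. A
\emph{$p$-complex} is a graded module over $H=\Bbbk[\dif]/(\dif^p)$, where
$\deg\dif=2$. The differential acts on tensor products by
$\dif\ot1+1\ot\dif$. It acts on $\HOM_\Bbbk(V,W)$, the span of the homogeneous
linear maps, by $\dif(f)=\dif\circ f-f\circ\dif$. We write
$V^*=\HOM_\Bbbk(V,\Bbbk)$, and $\{k\}$ raises degrees by $k$.

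Let $\mc D(\Bbbk)$ be the stable category of graded $H$-modules. A map is a
\emph{quasi-isomorphism} if it is invertible in $\mc D(\Bbbk)$. A $p$-complex is
\emph{acyclic} if it is zero there, that is, if it is free over $H$. The tensor
product descends to $\mc D(\Bbbk)$, so tensoring with any $p$-complex preserves
quasi-isomorphisms and acyclicity.

The compact objects of $\mc D(\Bbbk)$ are those isomorphic to finite-dimensional
complexes. Indeed, finite-dimensional complexes are compact; conversely, every
$p$-complex is a direct sum of Jordan blocks, and the identity of a compact object
factors through a finite subsum. Graded dimension identifies the Grothendieck ring
of compact objects with $\Op$, see~\cite{Kh}.

\begin{lemma}[Cancellation]\label{lem-cancel}
Let $U$ be a $p$-complex of finite dimension prime to $p$. Then $\Bbbk$ is a direct
summand of $U^*\ot U$. A map $f$ of $p$-complexes is a quasi-isomorphism whenever
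$\Id_U\ot f$ is one.
\end{lemma}
\begin{proof}
Coevaluation and evaluation $\Bbbk\to U^*\ot U\to\Bbbk$ commute with $\dif$, and
their composite is $\dim U\neq0$. Thus $f$ is a retract of
$\Id_{U^*}\ot\Id_U\ot f$, and a retract of an isomorphism in $\mc D(\Bbbk)$ is an
isomorphism.
\end{proof}

\subsection{\texorpdfstring{$p$}{p}-DG modules and derived functors}

\paragraph{The derived category.} We follow the definitions of~\cite{Kh,Qi1}. A
\emph{$p$-DG algebra} $A$ is an algebra in the category of $p$-complexes, and a
\emph{$p$-DG module} is an $A$-module in that category. For two such modules the
$A$-linear maps form a subcomplex $\HOM_A(M,N)\subset\HOM_\Bbbk(M,N)$, whose
elements of degree zero killed by $\dif$ are the morphisms $M\to N$. Dividing out
those in the image of $\dif^{p-1}$ gives the homotopy category $\mc C(A)$, and
$\mc C(\Bbbk)=\mc D(\Bbbk)$. Inverting the morphisms that are quasi-isomorphisms
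of underlying $p$-complexes gives the derived category $\mc D(A)$. Both categories
are triangulated. We write $K_0(A)$ for the Grothendieck group of the compact
objects of $\mc D(A)$. It is an $\Op$-module, with $[V][M]=[M\ot V]$.

\paragraph{Derived tensor products.} As in~\cite{Sp}, call $Q$
\emph{K-projective} if $\Hom_{\mc C(A)}(Q,Z)=0$ for all acyclic $p$-DG modules
$Z$. A \emph{resolution} of $M$ is a quasi-isomorphism $Q\to M$ with $Q$
K-projective. Quasi-isomorphisms have acyclic cones, so in $\mc C(A)$ maps out
of $Q$ lift uniquely along them. Resolutions are therefore unique and functorial
up to homotopy. For a $p$-DG $(B,A)$-bimodule $X$ one sets
\[
X\ot^{\mathbf L}_AM=X\ot_AQ .
\]
The bar resolution used in~\cite{KQ} is one choice of $Q$, see
\cite[Section 6]{Qi1}, so these are the functors considered there. We need no
existence theorem, since our resolutions will be explicit.

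\section{The \texorpdfstring{$p$}{p}-DG nilHecke algebra and its modules}

\subsection{The staircase decomposition}

\paragraph{Generators and relations.} The algebra $\NH_n$ is generated by
commuting elements $x_1,\dots,x_n$ of degree $2$ and elements
$\delta_1,\dots,\delta_{n-1}$ of degree $-2$, with
\begin{gather}
\delta_i^2=0,\qquad
\delta_i\delta_{i+1}\delta_i=\delta_{i+1}\delta_i\delta_{i+1},\qquad
\delta_i\delta_j=\delta_j\delta_i\quad(|i-j|>1),\label{eq-cox}\\
\delta_ix_j=x_j\delta_i\quad(j\ne i,i+1),\qquad
x_i\delta_i-\delta_ix_{i+1}=1=\delta_ix_i-x_{i+1}\delta_i.\label{eq-dots}
\end{gather}
Fix a sequence $\bn=(n_1,\dots,n_r)$ of nonnegative integers with sum $N$, and put
\[
A=\NH_\bn=\NH_{n_1}\ot\dots\ot\NH_{n_r}.
\]
Number the strands $1,\dots,N$, and let $\rho_i$ count the strands to the right of
the $i$-th one within its own tensor factor:
\[
(\rho_1,\dots,\rho_N)=(n_1-1,\dots,1,0,\ \dots,\ n_r-1,\dots,1,0).
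\]
Then $A$ is generated by the $x_i$ and by those $\delta_i$ with $\rho_i>0$. We set
$\delta_i=0$ when $\rho_i=0$, so that (\ref{eq-cox}) holds for all indices.

\paragraph{The polynomial module.} Let $P=P_\bn=\Bbbk[x_1,\dots,x_N]\,v$, where
$\deg v=-\sum_i\rho_i$. The generator $\delta_i$ acts on $P$ by the divided
difference $\delta_i(f)=(f-s_if)/(x_i-x_{i+1})$ of~\cite{BGG,Dem}, where $s_i$
exchanges $x_i$ and $x_{i+1}$. The \emph{staircase subspace} $U=U_\bn\subset P$ has
basis
\[
x_1^{b_1}\cdots x_N^{b_N}v,\qquad 0\le b_i\le\rho_i .
\]
Relations (\ref{eq-dots}) give $\delta_if=\delta_i(f)+(s_if)\delta_i$ in $A$, for
any polynomial $f$ and $\rho_i>0$. Hence, in any $A$-module,
\begin{equation}\label{eq-vacuum}
\delta_im=0\quad\Longrightarrow\quad\delta_ifm=\delta_i(f)\,m .
\end{equation}
For a graded $A$-module $M$ put $T(M)=\HOM_A(P,M)$. By (\ref{eq-vacuum}), the map
$\phi\mapsto\phi(v)$ identifies $T(M)$, up to a grading shift, with the common
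kernel of the $\delta_i$ on $M$.

\begin{lemma}\label{lem-stair}
For every graded $A$-module $M$, the map
\[
\mu_M:U\ot T(M)\lra M,\qquad u\ot\phi\longmapsto\phi(u),
\]
is bijective.
\end{lemma}
\begin{proof}
Let $M_t$ be the common kernel of the $\delta_i$ with $i\ge t$. Then $M_1$ is
identified with $T(M)$, and $M_{N+1}=M$. By iteration, it is enough to prove for
each $t\le N$ that
\begin{equation}\label{eq-step}
M_{t+1}=M_t\oplus x_tM_t\oplus\dots\oplus x_t^{\rho_t}M_t,
\end{equation}
with each of these powers of $x_t$ injective on $M_t$. Put $D_0=1$,
$D_{k+1}=\delta_{t+k}D_k$ and $F_k=M_{t+1}\cap\ker D_k$. Since
$\delta_{t+\rho_t}=0$, we have a filtration
\[
0=F_0\subset F_1\subset\dots\subset F_{\rho_t+1}=M_{t+1}.
\]
Fix $0\le k\le\rho_t$. Relations (\ref{eq-cox}) give
\[
\delta_iD_k=
\begin{cases}
D_k\delta_{i+1}& t\le i<t+k-1,\\
0& t\le i=t+k-1,\\
D_{k+1}& i=t+k,\\
D_k\delta_i& i>t+k.
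\end{cases}
\]
All four operators on the right kill $F_{k+1}$. So $D_k$ maps $F_{k+1}$ to $M_t$,
with kernel $F_k$.

We claim that $x_t^k$ is a section of this map. Let $m\in M_t$. Then
$x_t^km\in M_{t+1}$, because $x_t$ commutes with $\delta_i$ for $i>t$. Induction
on $k$ gives
\[
D_k\Big(\frac1{1-zx_t}\Big)=\frac{z^k}{(1-zx_t)\cdots(1-zx_{t+k})},
\]
and the coefficient of $z^k$ shows that $D_k(x_t^k)=1$. By (\ref{eq-vacuum}) we get
$D_kx_t^km=m$, and then $D_{k+1}x_t^km=\delta_{t+k}m=0$. This proves the claim.
Therefore $F_{k+1}=F_k\oplus x_t^kM_t$, and (\ref{eq-step}) follows.
\end{proof}

\paragraph{The differential.} Let $\theta=\sum_i x_i^2\,\frac{d}{dx_i}$ and
$\ell=\sum_i\rho_ix_i$, and define
\begin{equation}\label{eq-dP}
\dif(fv)=(\theta(f)-\ell f)\,v .
\end{equation}
As usual, $[k]=q^{k-1}+q^{k-3}+\dots+q^{1-k}$ and $[k]!=[1][2]\cdots[k]$.

\begin{lemma}\label{lem-U}
Formula (\ref{eq-dP}) makes $P$ a $p$-complex and $U$ a subcomplex.
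\begin{itemize}
\item[(i)] The inclusion $\iota:U\to P$ is a quasi-isomorphism.
\item[(ii)] If some $n_j\ge p$, then $U$ is acyclic.
\item[(iii)] Both $U$ and $U^*$ have graded dimension $[n_1]!\cdots[n_r]!$.
\end{itemize}
\end{lemma}
\begin{proof}
The pair $U\subset P$ is the tensor product, over $\rho=\rho_1,\dots,\rho_N$, of
the pairs
\[
W_\rho=\langle w,xw,\dots,x^\rho w\rangle\subset\Bbbk[x]w,\qquad
\deg w=-\rho,\qquad\dif(x^kw)=(k-\rho)x^{k+1}w .
\]
Here $\dif^p=0$, as the product of $p$ consecutive integers vanishes in $\Bbbk$,
and $W_\rho$ is a subcomplex. The remaining monomials $x^kw$, $k>\rho$, fall into
consecutive strings of length $p$, along which $\dif$ has coefficients
$1,2,\dots,p-1,0$. They span a free complement to $W_\rho$, which gives (i). If
some $n_j\ge p$, then one of the factors is $W_{p-1}$, which is itself such a
string. This gives (ii). Finally, $W_\rho$ and its dual have graded dimension
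$[\rho+1]$.
\end{proof}

The module $P$ is faithful: by Lemma~\ref{lem-stair}, an element that kills $P$
kills every module. On $P$ one has, for $\rho_i>0$,
\[
[\theta,\delta_i]=-(x_i+x_{i+1})\delta_i,\qquad
[\ell,\delta_i]=[x_i,\delta_i]=(x_i-x_{i+1})\delta_i-1,
\]
since $\theta$ commutes with $s_i$ and $\ell-x_i$ is $s_i$-invariant. Thus the
commutator with $\dif$ is a $p$-nilpotent derivation of $A$, given by
\[
\dif(x_i)=x_i^2,\qquad\dif(\delta_i)=1-2x_i\delta_i ,
\]
and $P$ is a $p$-DG module. This is the derivation $\dif_1$ of~\cite{KQ}, and
$P_n$ is the module denoted $\mc P_n^+$ there.

If $M$ is a $p$-DG module, then $T(M)$ is a $p$-complex and evaluation
$\epsilon_M:P\ot T(M)\to M$ is a morphism. Its restriction
\begin{equation}\label{eq-mu}
\mu_M=\epsilon_M\circ(\iota\ot\Id):\ U\ot T(M)\stackrel{\cong}{\lra}M
\end{equation}
is therefore an \emph{isomorphism of $p$-complexes}, natural in $M$. We will use it
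together with the tensor-hom adjunction
\begin{equation}\label{eq-adj}
\HOM_A(P\ot V,M)\cong\HOM_\Bbbk(V,T(M)),
\end{equation}
which is also a natural isomorphism of $p$-complexes.

\subsection{The derived category}

\begin{prop}\label{prop-equiv}
\begin{itemize}
\item[(i)] If some $n_j\ge p$, then $\mc D(A)=0$.
\item[(ii)] If all $n_j<p$, then the functors $P\ot(-)$ and $T$ descend to
quasi-inverse equivalences of triangulated categories between $\mc D(\Bbbk)$ and
$\mc D(A)$. Moreover, $P\ot V$ is K-projective for every $p$-complex $V$.
\end{itemize}
\end{prop}
\begin{proof}
In case (i) the complex $U$ is acyclic, so every module is acyclic by
(\ref{eq-mu}).

In case (ii), $\dim U=n_1!\cdots n_r!$ is prime to $p$, and Lemma~\ref{lem-cancel}
applies. Both functors respect homotopies, and $P\ot(-)$ preserves
quasi-isomorphisms. Let $\eta_V:V\to T(P\ot V)$ be the unit of the adjunction. We
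make three observations.
\begin{itemize}
\item[(a)] $T$ preserves quasi-isomorphisms. Indeed, $\mu$ identifies a morphism
$f$ with $\Id_U\ot T(f)$, and we cancel $U$.
\item[(b)] $\eta_V$ is a quasi-isomorphism. Indeed,
$\mu_{P\ot V}\circ(\Id_U\ot\eta_V)=\iota\ot\Id_V$ is one, and we cancel $U$ again.
\item[(c)] $\epsilon_M$ is a quasi-isomorphism, because $\mu_M$ and $\iota\ot\Id$
in (\ref{eq-mu}) are.
\end{itemize}
By (a) both functors descend to derived categories, and by (b) and (c) they are
quasi-inverse there. The equivalence is exact since $P\ot(-)$ commutes with shifts
and cones. Lastly, if $Z$ is acyclic then so is $T(Z)$, by (a), and
(\ref{eq-adj}) gives
\[
\Hom_{\mc C(A)}(P\ot V,Z)=\Hom_{\mc C(\Bbbk)}(V,T(Z))=0 . \qedhere
\]
\end{proof}

In particular every module $M$ has a resolution, namely $0\to M$ in case (i) and
$\epsilon_M$ in case (ii). As equivalences preserve compactness, we obtain the
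following.

\begin{cor}\label{cor-K0}
Let all $n_j<p$. The compact objects of $\mc D(A)$ are, up to isomorphism, the
modules $P\ot V$ with $\dim V<\infty$, and $K_0(A)$ is a free $\Op$-module with
basis $[P]$. For any $p$-DG $(B,A)$-bimodule $X$,
\[
X\ot_A^{\mathbf L}(P\ot V)\cong(X\ot_AP)\ot V . \eqno{\square}
\]
\end{cor}

\begin{cor}\label{cor-reg}
As a left $p$-DG module over itself, $A$ is isomorphic to $P\ot U^*$.
\end{cor}
\begin{proof}
By (\ref{eq-adj}) and (\ref{eq-mu}) there are isomorphisms of $p$-complexes,
natural in $M$,
\[
\HOM_A(P\ot U^*,M)\cong U\ot T(M)\cong M\cong\HOM_A(A,M).
\]
Take the elements of degree zero killed by $\dif$, and apply Yoneda's lemma.
\end{proof}

\subsection{The Grothendieck group as a twisted bialgebra}

\paragraph{The small quantum group.} For $0<k<p$ the element $[k]$ is a unit of
$\Op$. Indeed, if $l>0$ and $kl\equiv1\pmod p$, then
\[
q^{k-1}[k]\,(1+q^{2k}+\dots+q^{2k(l-1)})=1+q^2+\dots+q^{2(kl-1)}=1 .
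\]
So the algebra $u^+_{\Op}=u^+_{\Op}(\mathfrak{sl}_2)=\Op[E]/(E^p)$ has the basis
$E^{(n)}=E^n/[n]!$, $0\le n<p$. Its multiplication and comultiplication are
\begin{gather}
E^{(n)}E^{(m)}=
\begin{cases}
\qbin{n+m}{n}E^{(n+m)}& n+m<p,\\
0& n+m\ge p,
\end{cases}\label{eq-mult}\\
\Delta(E^{(k)})=\sum_{n+m=k}q^{-nm}E^{(n)}\ot E^{(m)}.\label{eq-comult}
\end{gather}
By the $q$-binomial theorem, $\Delta$ is the algebra homomorphism with
$\Delta(E)=E\ot1+1\ot E$, where the product on the tensor square is twisted by
$(1\ot E^n)(E^m\ot1)=q^{-2nm}E^m\ot E^n$.\footnote{This exponent is forced by
(\ref{eq-comult}), which is the comultiplication formula of~\cite{KQ}. The twisting
exponent displayed there as a product of degrees should be read as $-2nm$.}

\paragraph{Induction and twisted restriction.} The algebra
$\NH_{n,m}=\NH_n\ot\NH_m$ maps to $\NH_{n+m}$ by placing the strands side by side,
compatibly with $\dif$. The element $e=x_1+\dots+x_n$ is central in $\NH_{n,m}$.
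Following~\cite{KQ}, let $X_{n,m}$ be the $(\NH_{n,m},\NH_{n+m})$-bimodule
$\NH_{n+m}$ with the differential
\[
y\longmapsto\dif(y)+m\,e\,y .
\]
It is $p$-nilpotent, because left multiplication by $(x_1\cdots x_n)^m$ is
injective and intertwines it with $\dif$. Set
\begin{align*}
\Ind_{n,m}&=\NH_{n+m}\ot^{\mathbf L}_{\NH_{n,m}}(-):\
\mc D(\NH_{n,m})\lra\mc D(\NH_{n+m}),\\
\XRes_{n,m}&=X_{n,m}\ot^{\mathbf L}_{\NH_{n+m}}(-):\
\mc D(\NH_{n+m})\lra\mc D(\NH_{n,m}).
\end{align*}
Let $\Ind$ and $\XRes$ be their sums over all $n,m\ge0$, and let
$K_0(\NH)=\bigoplus_{n\ge0}K_0(\NH_n)$.

The data for the second derivation $\dif_{-1}$ are the mirror images of those
above. They are obtained by transport along the involution $\sigma$ of $\NH_n$ with
$\sigma(x_i)=x_{n+1-i}$ and $\sigma(\delta_i)=-\delta_{n-i}$. Explicitly,
$\dif_{-1}(x_i)=x_i^2$ and $\dif_{-1}(\delta_i)=-1-2x_{i+1}\delta_i$, the generator
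of $P_n$ satisfies $\dif v=-\sum_i(i-1)x_iv$, and $X_{n,m}$ is twisted by
$n(x_{n+1}+\dots+x_{n+m})$.

\paragraph{The categorification theorem.}

\begin{thm}[Khovanov--Qi]\label{thm-main}
Equip the nilHecke algebras with $\dif_1$, or with $\dif_{-1}$. The exterior tensor
product induces isomorphisms
\[
K_0(\NH_n)\ot_{\Op}K_0(\NH_m)\cong K_0(\NH_{n,m}),
\]
and the functors $\Ind$ and $\XRes$ preserve compact objects. The maps $[\Ind]$ and
$[\XRes]$ make $K_0(\NH)$ a twisted bialgebra over $\Op$, and there is an
isomorphism of twisted bialgebras
\[
K_0(\NH,\dif_{\pm1})\cong u^+_{\Op},\qquad
[P_n]\longmapsto E^{(n)}\quad(0\le n<p).
\]
\end{thm}
\begin{proof}
We begin with $\dif_1$. By Proposition~\ref{prop-equiv} and
Corollary~\ref{cor-K0}, the classes $[P_n]$ with $n<p$ form a basis of $K_0(\NH)$.
The exterior tensor product takes $P_n\ot V$ and $P_m\ot W$ to
$P_{n,m}\ot V\ot W$. So the same two results give the first isomorphism, both sides
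being zero unless $n,m<p$.

If $n+m\ge p$, then $\mc D(\NH_{n+m})=0$ and the functors $\Ind_{n,m}$ and
$\XRes_{n,m}$ vanish, as (\ref{eq-mult}) and (\ref{eq-comult}) require. Let now
$n+m<p$. By Corollary~\ref{cor-K0}, it suffices to apply the underived functors to
the polynomial modules, check that the results are compact, and find their classes.

\emph{Induction.} Put $I=\NH_{n+m}\ot_{\NH_{n,m}}P_{n,m}$. Applying
Corollary~\ref{cor-reg} to both algebras gives
\[
I\ot U_{n,m}^*\ \cong\ \NH_{n+m}\ \cong\ P_{n+m}\ot U_{n+m}^* .
\]
By Lemma~\ref{lem-cancel}, the module $I$ is a direct summand of
$P_{n+m}\ot U_{n+m}^*\ot U_{n,m}$, so it is compact. Taking classes, we get
$[n]!\,[m]!\,[I]=[n+m]!\,[P_{n+m}]$. Since $[n]!\,[m]!$ is a unit,
\[
[\Ind_{n,m}(P_{n,m})]=\qbin{n+m}{n}[P_{n+m}].
\]

\emph{Twisted restriction.} The module $X_{n,m}\ot_{\NH_{n+m}}P_{n+m}$ is $P_{n+m}$,
restricted to $\NH_{n,m}$, with $me$ added to its differential. The numbers $\rho_i$
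for the sequence $(n+m)$ exceed those for $(n,m)$ by $m$ when $i\le n$, and agree
with them when $i>n$. By (\ref{eq-dP}), adding $me$ therefore produces exactly the
differential of $P_{n,m}$. The generator has degree $nm$ less than that of
$P_{n,m}$. Hence
\[
\XRes_{n,m}(P_{n+m})\cong P_{n,m}\{-nm\},
\]
a compact object with class $q^{-nm}[P_n]\ot[P_m]$.

Thus the $\Op$-linear bijection $[P_n]\mapsto E^{(n)}$ carries $[\Ind]$ to
(\ref{eq-mult}) and $[\XRes]$ to (\ref{eq-comult}). It carries $[P_0]$ to the unit,
and the projection onto $K_0(\NH_0)=\Op$ to the counit. The twisted bialgebra axioms
hold in $K_0(\NH)$ because they hold in $u^+_{\Op}$.

Finally, $\sigma$ transports these statements to $\dif_{-1}$, exchanging the two
factors of $\NH_{n,m}$. The coefficients in (\ref{eq-mult}) and (\ref{eq-comult})
are symmetric in $n$ and $m$, so the theorem holds for $\dif_{-1}$ as well.
\end{proof}

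\begin{rmk}
The proof describes the functors themselves. For $n+m<p$, identify
$\mc D(\NH_{n,m})$ and $\mc D(\NH_{n+m})$ with $\mc D(\Bbbk)$ by means of $T$. Then
$\XRes_{n,m}$ is the grading shift $\{-nm\}$, and $\Ind_{n,m}$ is the tensor product
with the compact $p$-complex $T(I)$, whose class is $\qbin{n+m}{n}$.
\end{rmk}

\end{document}
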